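\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A short proof of optimum mixing\\ from the local connective constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efthymiou proved that Glauber dynamics for the Hard-core model on a bounded degree graph mixes in
$O(n\log n)$ steps when $\lambda<\lambda_c(d)$, where $d$ is the local connective constant or, more
generally, a root of the norm of a power of the $k$-non-backtracking matrix. We give a short proof of
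both statements. The spectral independence bound is derived from scratch, by two inductions, the
concavity of one function of one variable, and H\"older's inequality. It needs no graph extensions, no
extended influence matrix, no spatial mixing estimate and no contraction theorem for a potential
function. The only result that the proof quotes is the theorem of Chen, Liu and Vigoda which turns
spectral independence into optimum mixing. The companion bounds for the adjacency matrix and for the
Ising model are also recovered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite graph on $n\geq 2$ vertices with maximum degree at most $\Delta$, where
$\Delta\geq 2$. The \emph{Hard-core model} with fugacity $\lambda>0$ gives each independent set
$\sigma$ of $G$ probability proportional to $\lambda^{|\sigma|}$. \emph{Glauber dynamics} samples
from it by repeatedly picking a uniformly random vertex and redrawing its state given all the
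others. We write $\Tmix$ for the number of steps needed to come within total variation distance $1/4$
of equilibrium from the worst initial state.

The complexity of sampling is governed by the function
\[
\lambda_c(z)=\frac{z^z}{(z-1)^{z+1}},
\]
a decreasing bijection from $(1,\infty)$ to $(0,\infty)$. For $\Delta\geq3$ and
$\lambda<\lambda_c(\Delta-1)$, Weitz \cite{Weitz} gave an approximate counting algorithm. In the same
range, the Spectral Independence method of Anari, Liu and Oveis Gharan \cite{ALO}, as sharpened by Chen,
Liu and Vigoda \cite{CLV21}, gives $\Tmix=O(n\log n)$. Above this threshold, approximate counting is
hard \cite{Sly,SlySun}. Sinclair, Srivastava, \v Stefankovi\v c and Yin \cite{SSSY} showed that in
Weitz's result one can replace $\Delta-1$ by the growth rate of the number of self-avoiding walks.

Efthymiou \cite{Eft} proved the counterpart for Glauber dynamics. Let $c_k$ be the largest number of
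self-avoiding walks with $k$ edges that start from one vertex of $G$. The \emph{radius-$k$ connective
constant} is $d_k=c_k^{1/k}$.

\begin{theorem}[{\cite[Theorem 1.1]{Eft}}]\label{thm:cc}
Let $\varepsilon\in(0,1)$, $d>1$ and $k\geq1$, and suppose that $d_k\leq d$. For the Hard-core model on
$G$ with $\lambda\leq(1-\varepsilon)\lambda_c(d)$ we have $\Tmix\leq Cn\log n$, where
$C=C(\Delta,k,d,\varepsilon)$.
\end{theorem}

\subsubsection*{The $k$-non-backtracking matrix}
In \cite{Eft}, Theorem~\ref{thm:cc} is a consequence of a stronger result. Let $H_{G,k}$ be the $0/1$
matrix, indexed by the self-avoiding walks with $k$ edges, in which $H_{G,k}(P,Q)=1$ exactly when
$P=x_0\dots x_k$ and $Q=x_1\dots x_{k+1}$ for a self-avoiding walk $x_0\dots x_{k+1}$.

\begin{theorem}[{\cite[Theorem 1.2]{Eft}}]\label{thm:nb}
Let $\varepsilon\in(0,1)$, $d>1$ and $k,N\geq1$, and suppose that $\|H_{G,k}^N\|_2^{1/N}\leq d$. For
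the Hard-core model on $G$ with $\lambda\leq(1-\varepsilon)\lambda_c(d)$ we have $\Tmix\leq Cn\log n$,
where $C=C(\Delta,k,N,d,\varepsilon)$.
\end{theorem}

The integers $k$ and $N$ are fixed in \cite{Eft}. They are not always listed there among the arguments
of $C$, although the constants in the proofs depend on them. We list them throughout.
Appendix~\ref{app:N} shows that Theorem~\ref{thm:nb} would be false with $C$ independent of $N$.

The contribution of this paper is a short proof of these two theorems. The proof in \cite{Eft} splits
vertices of $G$ along pairs of walks and studies an ``extended'' influence matrix. The entries of that
matrix come from different Gibbs distributions, which are compared by a spatial mixing argument. We
know of no other proof of Theorem~\ref{thm:nb}.

For Theorem~\ref{thm:cc} alone, a shorter route is implicit in the work of Bez\'akov\'a, Galanis,
Goldberg and \v Stefankovi\v c \cite[Section 3.2]{BGGS}; see also \cite{EF}. They bound the total
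influence of a vertex in terms of the number of walks leaving it. This does not give
Theorem~\ref{thm:nb}, whose hypothesis allows that number to grow faster than $d^\ell$.

Both earlier arguments quote the reduction of influences to Weitz's tree \cite{ALO,CLV20}. Both also
quote the sharp contraction theorem of \cite{SSSY}, which is where $\lambda_c$ enters. Our proof quotes
neither, and proves what it needs in their place in Section~\ref{sec:HC}.

\subsection{The adjacency matrix and the Ising model}
The other mixing bounds of \cite{Eft} come at little extra cost. The first concerns the adjacency
matrix $A_G$, whose norm was introduced into this subject by Hayes \cite{Hayes}.

\begin{theorem}[{\cite[Theorem 1.7]{Eft}}]\label{thm:adj}
Let $\varepsilon\in(0,1)$ and $d>1$, and suppose that $\|A_G\|_2\leq d$. For the Hard-core model on $G$
with $\lambda\leq(1-\varepsilon)\lambda_c(d)$ we have $\Tmix\leq Cn\log n$, where
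$C=C(\Delta,d,\varepsilon)$.
\end{theorem}

The \emph{Ising model} with parameters $\beta,\lambda>0$ gives $\sigma\in\{0,1\}^V$ a factor $\beta$
for each monochromatic edge and a factor $\lambda$, the external field, for each vertex with spin $1$.

\begin{theorem}[{\cite[Theorems 1.4, 1.5 and 1.8]{Eft}}]\label{thm:ising}
Theorems~\ref{thm:cc}, \ref{thm:nb} and~\ref{thm:adj} remain true if the Hard-core model is replaced
by the Ising model with any $\lambda>0$ and
\begin{equation}\label{eq:beta}
\frac{d-1+\varepsilon}{d+1-\varepsilon}\leq\beta\leq\frac{d+1-\varepsilon}{d-1+\varepsilon}.
\end{equation}
\end{theorem}

\subsubsection*{Notation}
We identify an independent set with its indicator vector. The set of self-avoiding walks in $G$ that
start at $u$ and have $\ell$ edges is $\SAW_\ell(u)$. A walk $P$ has $|P|$ edges and last vertex
$\mathrm{end}(P)$. For a matrix $M$, we write $\|M\|_r$ for its $\ell_r\to\ell_r$ operator norm and
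$\spr(M)$ for its spectral radius. Inequalities between matrices are entrywise.

\section{Approach}\label{sec:approach}

A \emph{pinning} $\tau$ of a Gibbs distribution $\mu$ is an assignment of spins to some of the vertices
that has positive probability. Let $\mu^\tau$ be the conditional distribution, and call a vertex
\emph{free} if it can take both spins under $\mu^\tau$. The \emph{influence matrix}, indexed by the
free vertices, is
\begin{equation}\label{eq:inf}
\cI^\tau(u,v)=\mu^\tau(\sigma_v=1\mid\sigma_u=1)-\mu^\tau(\sigma_v=1\mid\sigma_u=0).
\end{equation}
As in \cite{Eft}, the task is to bound $\spr(\cI^\tau)$ by a constant. For the Hard-core model we do so
in three steps.

\subsubsection*{Influences as sums over walks}
Deleting the neighbours of $u$ one at a time expresses $\cI^\tau(u,v)$ as a signed sum of weights
$w(P)$ over the self-avoiding walks from $u$ to $v$. This deletion recursion goes back to
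\cite{ScottSokal,Weitz}, and is used without building a tree in \cite{GK}. The expansion itself is known
from \cite{ALO,CLV20}. We obtain it from one telescoping sum.

\subsubsection*{A moment bound for the weights}
Let $\lambda\leq\lambda_c(D)$. We show that $\sum_{P\in\SAW_\ell(u)}w(P)^a=O(D^{(1-a)\ell})$ for a
suitable exponent $a=a(D)$. The exponent is the one found in \cite{SSSY}, and a bound of this kind can
be deduced from their contraction theorem, in the form stated in \cite{BGGS}. That theorem is proved by
reducing a multivariate optimisation to the symmetric case, and then optimising over both the number of
children and their common value.

We avoid both steps by running the induction with the function $g(p)=-\log(1-p)$, in which the Hard-core
recursion is additive. The sum over the children is then \emph{equal} to a function of the parent's
marginal, whatever the number of children. What remains is an inequality in one variable, which says
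that a concave function is largest at its critical point. The additivity is familiar, see for
instance \cite{PR,Levit}. We have not seen it used in this way to reach the sharp threshold.

\subsubsection*{One application of H\"older's inequality}
We apply H\"older's inequality once, to whole walks. This separates the weights from the graph, which
afterwards enters only through the number of self-avoiding walks between two vertices. The matrix
$H_{G,k}$ is needed just to count these walks, so no influence matrix indexed by walks is required. The
choice of the $\ell_{2s}$ norm, with $s$ conjugate to $a$, is taken from \cite{Eft}, as is the
comparison of self-avoiding with $k$-non-backtracking walks.

\section{Spectral bounds for $\cI^\tau$ from walk counts}\label{sec:bounds}

Let $S_\ell$ be the symmetric $V\times V$ matrix in which $S_\ell(u,v)$ is the number of self-avoiding
walks from $u$ to $v$ with $\ell$ edges.

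\begin{definition}
The graph $G$ has \emph{$(K,d)$-growth} if $\|S_\ell\|_2\leq Kd^\ell$ for every $\ell\geq0$.
\end{definition}

This one condition covers the hypotheses of all the theorems in Section~\ref{sec:intro}.

\begin{proposition}\label{prop:growth}
Let $d>1$. The graph $G$ has $(K,d)$-growth
\begin{enumerate}
\item[(a)] with $K=\Delta^k$, if $d_k\leq d$;
\item[(b)] with $K=\Delta^{k+N}$, if $\|H_{G,k}^N\|_2^{1/N}\leq d$;
\item[(c)] with $K=1$, if $\|A_G\|_2\leq d$.
\end{enumerate}
\end{proposition}

For $D>1$, define
\begin{equation}\label{eq:param}
a=\frac{2}{(D-1)\log\frac{D}{D-1}},\qquad s=\frac{a}{a-1},\qquad \theta=D^{1-a}.
\end{equation}
Since $\log(1+x)<x$ for $x>0$, we have $a>2$. Note that $1/a+1/s=1$ and $\theta^{1/a}=D^{-1/s}$.

\begin{theorem}[Hard-core model]\label{thm:SIHC}
Let $D>d>1$ and let $G$ have $(K,d)$-growth. For the Hard-core model with $\lambda\leq\lambda_c(D)$ and
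every pinning $\tau$,
\[
\spr(\cI^\tau)\leq 1+\frac{\big(\Delta\log(1+\lambda)\big)^{1/a}\,(Kd)^{1/s}}{1-(d/D)^{1/s}}.
\]
\end{theorem}

\begin{theorem}[Ising model]\label{thm:SIIsing}
Let $d>1$ and $\varepsilon\in(0,1)$, and let $G$ have $(K,d)$-growth. For the Ising model with $\beta$
as in \eqref{eq:beta}, every $\lambda>0$ and every pinning $\tau$, we have
$\spr(\cI^\tau)\leq K/\varepsilon$.
\end{theorem}

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:HC} proves
Theorem~\ref{thm:SIHC}. Section~\ref{sec:mixHC} proves Proposition~\ref{prop:growth} and completes the
proof of the main theorems. The Ising model is treated separately in Section~\ref{sec:Ising}.

\section{Preliminaries for the analysis}\label{sec:prelim}

We use three facts about matrices. First, $\spr(M)\leq\|M\|_r$ for every $r\geq1$. Second,
$\|M\|_2^2\leq\|M\|_1\|M\|_\infty$, the product of the largest absolute column and row sums. Third,
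$|M|\leq M'$ implies $\|M\|_2\leq\|M'\|_2$.

A distribution is \emph{$b$-marginally bounded} if, under every pinning, each free vertex takes each
spin with probability at least $b$. The following is the main theorem of \cite[Section 1.1]{CLV21},
specialised to our two models.\footnote{Both models are totally connected in the sense of
\cite{CLV21}. That paper uses a matrix $\Psi$ indexed by vertex--spin pairs. Its rows and columns at
non-free vertices vanish, and the rest is $X(\cI^\tau-\mathrm{Id})Y$, where the nonzero entries of $X$
and $Y$ are $X((u,i),u)=i-\mu^\tau(\sigma_u=1)$ and $Y(v,(v,j))=2j-1$. As $YX=\mathrm{Id}$, the matrices
$\Psi$ and $\cI^\tau-\mathrm{Id}$ have the same nonzero eigenvalues.} It plays the same role in
\cite{Eft}.

\begin{theorem}[\cite{CLV21}]\label{thm:CLV}
Let $\mu$ be a Hard-core or Ising distribution on $G$, and let $b,\eta>0$. If $\mu$ is $b$-marginally
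bounded and $\spr(\cI^\tau)\leq\eta$ for every pinning $\tau$, then $\Tmix\leq Cn\log n$, where
$C=C(\Delta,b,\eta)$.
\end{theorem}

The bound $b$ degenerates for extreme values of $\lambda$. The next standard fact serves only to make
our constants independent of $\lambda$.

\begin{claim}\label{claim:easy}
If there is a spin that every update outputs with probability at least $1-\frac1{2\Delta}$, then
$\Tmix\leq\lceil 2n\log(4n)\rceil$.
\end{claim}

\begin{proof}
Run two copies of the chain, updating the same vertex and coupling the new spins optimally. Suppose
that they disagree at $h$ vertices. The new spins can differ only if the updated vertex is one of the at
most $\Delta h$ neighbours of these, and then they differ with probability at most $\frac1{2\Delta}$.
So the expected number of disagreements after the step is at most $h-\frac hn+\frac{h}{2n}$. After $t$
steps the copies differ with probability at most $ne^{-t/(2n)}$.
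\end{proof}

\section{Proof of Theorem~\ref{thm:SIHC} - Spectral independence for the Hard-core model}\label{sec:HC}

For $U\subseteq V$, let $\mu_U$ be the Hard-core model on the induced subgraph $G[U]$, and let $Z_U$ be
its partition function. Vertices outside $U$ count as unoccupied. We write $\mu_U(v)$ for the
probability that $v$ is occupied. For $u\in U$ and $v\in V$, define $\cI_U(u,v)$ by \eqref{eq:inf} with
$\mu_U$ in place of $\mu^\tau$.

The free vertices of a pinning $\tau$ are the unpinned vertices with no neighbour pinned to $1$. If $U$
is this set, then the law of $\mu^\tau$ on $U$ is $\mu_U$. Hence $\cI^\tau(u,v)=\cI_U(u,v)$ for
$u,v\in U$.

Fix an ordering of $V$. Given $U$ and $u\in U$, let $u_1<\dots<u_m$ be the neighbours of $u$ in $U$,
and put
\[
U_i=U\setminus\{u,u_1,\dots,u_{i-1}\}\quad(1\leq i\leq m+1),\qquad
p=\mu_U(u),\qquad p_i=\mu_{U_i}(u_i)\quad(1\leq i\leq m).
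\]
Since $1-p_i=Z_{U_{i+1}}/Z_{U_i}$, we have
\begin{equation}\label{eq:rec}
\frac{p}{1-p}=\lambda\,\frac{Z_{U_{m+1}}}{Z_{U_1}}=\lambda\prod_{i=1}^m(1-p_i).
\end{equation}
In particular, every occupation probability is at most $\lambda/(1+\lambda)$.

We define the weight $w_U(P)$ of a self-avoiding walk $P$ that starts at $u$ recursively. The walk with
no edges has weight $1$. Any other walk has the form $uP'$, and we let
\[
w_U(uP')=
\begin{cases}
p_i\,w_{U_i}(P')&\text{if $P'$ starts at $u_i$,}\\
0&\text{if $P'$ starts outside $U$.}
\end{cases}
\]
By induction, $w_U$ vanishes on walks that leave $U$. So if $w_{U_i}(P')\neq0$, then $P'$ avoids $u$
and $uP'$ is self-avoiding.

\begin{lemma}\label{lem:expand}
For $u\in U$ and $v\in V$, we have $\cI_U(u,v)=\sum_P(-1)^{|P|}w_U(P)$, where $P$ ranges over the
self-avoiding walks from $u$ to $v$.
\end{lemma}

\begin{lemma}\label{lem:moment}
Let $\lambda\leq\lambda_c(D)$. For $u\in U$ and $\ell\geq1$,
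\[
\sum_{P\in\SAW_\ell(u)}w_U(P)^a\leq\Delta\log(1+\lambda)\,\theta^{\ell-1}.
\]
\end{lemma}

The lemmas are proved in Sections~\ref{sec:expand} and~\ref{sec:moment}.

\begin{proof}[Proof of Theorem~\ref{thm:SIHC}]
Let $U$ be the set of free vertices. By Lemma~\ref{lem:expand},
$\cI^\tau=\mathrm{Id}+\sum_{\ell\geq1}(-1)^\ell W_\ell$, where
\[
(W_\ell x)(u)=\sum_{P\in\SAW_\ell(u)}w_U(P)\,x(\mathrm{end}(P))
\]
and vectors on $U$ are extended by zero to $V$. Put $B=(\Delta\log(1+\lambda))^{1/a}$ and
$y(v)=|x(v)|^s$. H\"older's inequality and Lemma~\ref{lem:moment} give
\[
|(W_\ell x)(u)|^s
\leq\Big(\sum_{P\in\SAW_\ell(u)}w_U(P)^a\Big)^{s/a}\sum_{P\in\SAW_\ell(u)}y(\mathrm{end}(P))
\leq B^sD^{1-\ell}\,(S_\ell y)(u).
\]
Take the $\ell_2$ norm over $u\in U$. Since $\|y\|_2=\|x\|_{2s}^s$, we get
\[
\|W_\ell x\|_{2s}^s\leq B^sD^{1-\ell}\,Kd^\ell\,\|x\|_{2s}^s .
\]
Therefore $\spr(\cI^\tau)\leq\|\cI^\tau\|_{2s}\leq1+B(Kd)^{1/s}\sum_{\ell\geq1}(d/D)^{(\ell-1)/s}$,
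which is the stated bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:expand}}\label{sec:expand}
We use induction on $|U|$. If $v=u$, both sides equal $1$. Let $v\neq u$. Conditioning $u$ to be
unoccupied deletes $u$, and conditioning it to be occupied deletes its neighbours too. Thus
\[
\cI_U(u,v)=\mu_{U_{m+1}}(v)-\mu_{U_1}(v)=-\sum_{i=1}^m\big(\mu_{U_i}(v)-\mu_{U_{i+1}}(v)\big).
\]
Now $\mu_{U_{i+1}}$ is $\mu_{U_i}$ conditioned on $u_i$ being unoccupied. Averaging over the spin of
$u_i$ therefore gives $\mu_{U_i}(v)=\mu_{U_{i+1}}(v)+p_i\,\cI_{U_i}(u_i,v)$. Hence
\[
\cI_U(u,v)=-\sum_{i=1}^mp_i\,\cI_{U_i}(u_i,v).
\]
The induction hypothesis and the definition of $w_U$ finish the proof. \qed

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:moment}
Let $g(p)=-\log(1-p)$. Taking logarithms in \eqref{eq:rec} gives
\begin{equation}\label{eq:add}
\sum_{i=1}^mg(p_i)=\log\frac{\lambda(1-p)}{p}.
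\end{equation}
The value of $\lambda_c$ is used only in the following inequality.

\begin{claim}\label{claim:key}
For $0<\lambda\leq\lambda_c(D)$ and $0<p<1$, we have
$\displaystyle p^a\log\frac{\lambda(1-p)}{p}\leq\theta\,g(p)$.
\end{claim}

Let $M_\ell(U,u)=\sum_{P\in\SAW_\ell(u)}w_U(P)^a$. We show by induction on $\ell$ that, for all $U$ and
$u\in U$,
\begin{equation}\label{eq:ind}
p^aM_\ell(U,u)\leq\theta^\ell g(p),\qquad\text{where }p=\mu_U(u).
\end{equation}
For $\ell=0$, this holds because $p^a\leq p\leq g(p)$. For $\ell\geq1$, the definition of the weights
and the induction hypothesis give
\begin{equation}\label{eq:step}
M_\ell(U,u)=\sum_{i=1}^mp_i^a\,M_{\ell-1}(U_i,u_i)\leq\theta^{\ell-1}\sum_{i=1}^mg(p_i).
\end{equation}
Multiplying by $p^a$, and applying \eqref{eq:add} and Claim~\ref{claim:key}, we obtain \eqref{eq:ind}.
So \eqref{eq:step} holds for every $\ell\geq1$. It implies the lemma, since $m\leq\Delta$ and
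$g(p_i)\leq\log(1+\lambda)$. \qed

\begin{proof}[Proof of Claim~\ref{claim:key}]
The left side increases with $\lambda$, so we may take $\lambda=\lambda_c(D)$. Write $p=e^t$ with
$t<0$, and let
\[
\phi(t)=g(p)=\sum_{j\geq1}\frac{e^{jt}}{j},\qquad
\psi(t)=\log\frac{\lambda(1-p)}{p}=\log\lambda-t-\phi(t).
\]
As a positive combination of exponentials, $\phi$ is log-convex, and in particular convex. So $\psi$ is
concave. There is nothing to prove where $\psi\leq0$. On the interval where $\psi>0$, the function
\[
F(t)=at+\log\psi(t)-\log\phi(t)
\]
is a sum of concave functions, and we must show that $F\leq\log\theta$. At $t_0=-\log D$ we have
\[
\phi=\log\frac{D}{D-1},\qquad
\psi=\log\big(\lambda_c(D)(D-1)\big)=D\phi,\qquad
\phi'=\frac1{D-1},\qquad
\psi'=-\frac{D}{D-1}.
\]
Hence $F'(t_0)=a-\frac{2}{(D-1)\phi(t_0)}=0$ by \eqref{eq:param}. By concavity,
$F\leq F(t_0)=(1-a)\log D=\log\theta$.
\end{proof}

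\section{Proof of the mixing results in Section~\ref{sec:intro} - Hard-core model}\label{sec:mixHC}

\subsection{Proof of Theorems~\ref{thm:cc}, \ref{thm:nb} and~\ref{thm:adj}}
By Proposition~\ref{prop:growth}, in each case $G$ has $(K,d)$-growth, with $K$ depending only on the
listed parameters. If $\lambda\leq\frac1{2\Delta}$, then Claim~\ref{claim:easy} applies with the spin
$0$. So assume that $\frac1{2\Delta}\leq\lambda\leq(1-\varepsilon)\lambda_c(d)$.

Define $D>d$ by $\lambda_c(D)=(1-\varepsilon)\lambda_c(d)$. Theorem~\ref{thm:SIHC} bounds every
$\spr(\cI^\tau)$ by some $\eta=\eta(\Delta,K,d,\varepsilon)$. By \eqref{eq:rec}, under any pinning the
odds that a free vertex is occupied lie between $\lambda(1+\lambda)^{-\Delta}$ and $\lambda$. So the
model is $b$-marginally bounded for some $b=b(\Delta,d)>0$. Theorem~\ref{thm:CLV} completes the
proof. \qed

\subsection{Proof of Proposition~\ref{prop:growth}}
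(a) Cut a self-avoiding walk with $\ell$ edges into $\lfloor\ell/k\rfloor$ pieces with $k$ edges and a
shorter remainder. This shows that each row sum of $S_\ell$ is at most
$c_k^{\lfloor\ell/k\rfloor}\Delta^k\leq\Delta^kd^\ell$. As $S_\ell$ is symmetric, the same bound holds
for $\|S_\ell\|_2$.

(b) For $\ell<k$ we have $\|S_\ell\|_2\leq\Delta^\ell\leq K$. Let $\ell\geq k$ and $H=H_{G,k}$. For a
self-avoiding walk $P$ with $k$ edges, let $X(u,P)$ indicate that $P$ starts at $u$, and let $Y(P,v)$
indicate that $P$ ends at $v$. A self-avoiding walk with $\ell$ edges is determined by its $\ell-k+1$
successive subwalks with $k$ edges, and $H$ has entry $1$ at each successive pair. Hence
\[
S_\ell\leq XH^{\ell-k}Y .
\]
Row and column sums give $\|X\|_2,\|Y\|_2\leq\Delta^{k/2}$ and $\|H\|_2\leq\Delta$. Writing
$\ell-k=qN+r$ with $0\leq r<N$, we get
$\|S_\ell\|_2\leq\Delta^k\,\|H^N\|_2^q\,\Delta^r\leq\Delta^{k+N}d^\ell$.

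(c) This follows from $S_\ell\leq A_G^\ell$. \qed

\section{Proof of the mixing results in Section~\ref{sec:intro} - Ising model}\label{sec:Ising}

\subsection{Proof of Theorem~\ref{thm:ising}}
Let $L=(\frac{d+1}{d-1})^\Delta$. Whatever the other spins are, the odds of spin $1$ at a vertex lie in
$[\lambda/L,\lambda L]$. If $\lambda\leq\frac1{2\Delta L}$ or $\lambda\geq2\Delta L$, then
Claim~\ref{claim:easy} applies. Otherwise the model is $b$-marginally bounded for some
$b=b(\Delta,d)>0$, and we combine Proposition~\ref{prop:growth} with Theorems~\ref{thm:SIIsing}
and~\ref{thm:CLV}. \qed

\subsection{Proof of Theorem~\ref{thm:SIIsing}}
Let $\delta=|\beta-1|/(\beta+1)$. By \eqref{eq:beta}, $\delta d\leq1-\varepsilon$. A pinning leaves an
Ising model $\nu$ on an induced subgraph $G[U]$, with positive fields that vary from vertex to vertex.
We show that the influence matrix of every such model satisfies
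\begin{equation}\label{eq:isingwalk}
|\cI_\nu(u,v)|\leq\sum\nolimits_P\delta^{|P|},
\end{equation}
where $P$ ranges over the self-avoiding walks from $u$ to $v$ in $G[U]$. This gives
$\|\cI^\tau\|_2\leq\sum_{\ell\geq0}\delta^\ell\|S_\ell\|_2\leq K/\varepsilon$, as required.

The bound \eqref{eq:isingwalk} is usually read off Weitz's tree, as in \cite{Eft}. Here is a direct
induction on $|U|$. The case $v=u$ is trivial, so let $v\neq u$. Let $u_1,\dots,u_m$ be the neighbours
of $u$ in $U$. For $0\leq i\leq m$, obtain $\nu_i$ from $\nu$ by deleting $u$, multiplying the fields at
$u_1,\dots,u_i$ by $\beta$, and dividing those at $u_{i+1},\dots,u_m$ by $\beta$. Then $\nu_m$ and
$\nu_0$ are the laws on $U\setminus\{u\}$ given $\sigma_u=1$ and $\sigma_u=0$, respectively. Moreover,
$\nu_i$ and $\nu_{i-1}$ agree once the spin of $u_i$ is given. Telescoping, we get
\[
\cI_\nu(u,v)=\sum_{i=1}^mt_i\,\cI_{\nu_i}(u_i,v),\qquad
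t_i=\nu_i(\sigma_{u_i}=1)-\nu_{i-1}(\sigma_{u_i}=1).
\]
The odds of spin $1$ at $u_i$ are $\beta r$ under $\nu_i$ and $r/\beta$ under $\nu_{i-1}$, for some
$r>0$. Hence
\[
|t_i|=\frac{|\beta^2-1|}{1+\beta^2+\beta(r+1/r)}\leq\frac{|\beta^2-1|}{(1+\beta)^2}=\delta,
\]
and \eqref{eq:isingwalk} follows from the induction hypothesis. \qed

\appendix
\section{The constant in Theorem~\ref{thm:nb} must depend on $N$}\label{app:N}

Nothing above relies on this appendix. We show that $C$ cannot be independent of $N$, even for
connected graphs that satisfy the hypothesis of Theorem~\ref{thm:nb} with equality.

For the Hard-core model on $n$ vertices, the relaxation time of Glauber dynamics is
$T_{\rm rel}=n\sup_f\Var(f)/\mathcal E(f)$, where $f$ ranges over the non-constant functions and
\[
\mathcal E(f)=\frac1{1+\lambda}\,
\mathbb E\sum_{v\in\sigma}\big(f(\sigma)-f(\sigma\setminus\{v\})\big)^2 .
\]
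Also, $\Tmix\geq(T_{\rm rel}-1)\log2$; see \cite[Chapter 12]{LP}. By \cite[Theorem 1]{RSVVY}, there are
an integer $q\geq2$ and reals $\lambda,c>0$ such that the complete $q$-ary tree of height $h$, with a
suitable pinning of its leaves, has relaxation time $\Omega(q^{(1+c)h})$ as $h\to\infty$. The free
vertices form a tree $T_h$ of height less than $h$, and some function $f$ on its independent sets has
$\Var(f)/\mathcal E(f)=\Omega(q^{ch})$.

Fix an even $m\geq4$ with $\lambda\leq\frac12\lambda_c(2^{1/m})$, and let $N=mh$. Join the roots of two
complete binary trees of height $h$ by a path with $(m-2)h+1$ edges. Then add an edge from a middle
vertex of this path to the root of $T_h$. The resulting tree $G$ has maximum degree at most $q+1$ and
has $n=e^{O(h)}$ vertices. Its paths with $N+1$ edges are exactly those that join a leaf of one binary
tree to a leaf of the other. So the nonzero entries of $H_{G,1}^N$ form two all-ones $2^h\times2^h$
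blocks, in disjoint rows and columns. Thus $\|H_{G,1}^N\|_2^{1/N}=2^{1/m}$ for every $h$.

The marginal on $T_h$ of the Hard-core model on $G$ is within a factor $1+\lambda$ of the Hard-core
model on $T_h$. Hence $\Var(f)$ and $\mathcal E(f)$ change only by bounded factors, and on $G$ we have
$\Tmix=\Omega(nq^{ch})$. This is not $O(n\log n)$, although $\Delta=q+1$, $k=1$, $d=2^{1/m}$ and
$\varepsilon=\frac12$ do not change with $h$.

\end{document}
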